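\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{prop}{Proposition}
\newcommand{\qed}{\hfill\rule[-1pt]{4pt}{9pt}\medskip}
\newcommand{\pf}{\noindent{\it Proof:}\ }
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}
{\large\bf $q$-Difference Operators on Square Matrices\\[3pt]
and\\[3pt]
a Short Proof of the Flag Realization of $U_q(sl(M|N))$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the $q$-difference realization of
$U_q(sl(M|N))$ due to Awata, Odake and Shiraishi and to Kimura.
The commutator of the raising and lowering operators is reduced to an
identity on a $2\times2$ block of a matrix of variables.
The Serre relations then follow from the triangular shape of the operators.
\end{abstract}

\section{Introduction}

Realizations by $q$-difference operators in flag coordinates give explicit
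representations of quantum algebras with an arbitrary highest weight.
For $U_q(sl_n)$ such a realization was derived from quantum minors
\cite{ANO}, and the corresponding formulas for Verma modules were computed
from a Poincar\'e--Birkhoff--Witt basis \cite{NR}.
The extension to $U_q(sl(M|N))$ is due to Awata, Odake and Shiraishi
\cite{AOS} and to Kimura \cite{K}. It has since been used for
bosonization \cite{AOS,Ko} and for Baxter $Q$-operators \cite{T}.
The proof in ref.~\cite{AOS} is a direct calculation: the commutators
between the two kinds of summands of $e_i$ and the three kinds of summands
of $f_j$ are listed and added up, and the check of the cubic and quartic
Serre relations is not displayed.
Ref.~\cite{K} uses $q$-coherent states, commutation relations of non-simple
root vectors, and direct calculation.

The purpose of this article is to give a simpler proof of this theorem,
Proposition 1 of ref.~\cite{AOS}, for all $M$, $N$ and all weights.
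There are two steps.
First we complete the flag coordinates to a square matrix.
Then $e_i$ and $f_i$ are the restrictions of $E_i$ and $F_i-L_i$, where
$E_i,F_i$ are the usual oscillator operators acting on the column index and
$L_i$ is the analogue of $E_i$ for the row index. Since $L_j$ supercommutes
with $E_i$, it does not contribute to $[e_i,f_j]$.
Next we show that an operator of positive degree which supercommutes with a
triangular family of operators is zero. This gives all the Serre relations
without substituting the realization into any of them.
We need no quantum minors, non-simple root vectors or basis theorem, and
everything we use is proved below.

Section 2 fixes the notation. In section 3 we state the realization and
carry out the first step, and section 4 contains the second.
Remarks at the end of these two sections say which ingredients were known.

\section{$U_q(sl(M|N))$}

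Put $n=M+N\geq2$. Let $\nu_l=1$ for $l\leq M$ and $\nu_l=-1$ for $l>M$.
The Cartan matrix is the symmetric matrix
$a_{ij}=(\nu_i+\nu_{i+1})\delta_{i,j}-\nu_i\delta_{i,j+1}
-\nu_{i+1}\delta_{i+1,j}$ ($1\leq i,j<n$).
Fix $q=e^{\hbar}$ with $q^2\neq1$, and write
$[u]=(q^u-q^{-u})/(q-q^{-1})$,
$[A,B]_\xi=AB-(-1)^{|A||B|}\xi BA$ and $[A,B]=[A,B]_1$.
We say that $A$ and $B$ supercommute if $[A,B]=0$.

The superalgebra $U_q(sl(M|N))$ \cite{Y} has generators $q^{\pm h_i}$,
$e_i^+=e_i$ and $e_i^-=f_i$ ($1\leq i<n$), of which only $e_M^\pm$ are odd.
Its relations are
\begin{gather}
 [h_i,h_j]=0,\qquad [h_i,e_j^\pm]=\pm a_{ij}e_j^\pm,\label{he}\\
 [e_i,f_j]=\delta_{i,j}[h_i],\label{ef}
\end{gather}
and the Serre relations
\begin{align}
 [e_i^\pm,e_j^\pm]&=0 &&(a_{ij}=0),\label{S2}\\
 [e_i^\pm,[e_i^\pm,e_j^\pm]_{q^{-1}}]_q&=0 &&(|i-j|=1,\ i\neq M),\label{S3}\\
 [e_M^\pm,[e_{M+1}^\pm,[e_M^\pm,e_{M-1}^\pm]_{q^{-1}}]_q]&=0
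   &&(M,N\geq2).\label{S4}
\end{align}
Relation \eqref{S2}, which includes $(e_M^\pm)^2=0$, is not listed among the
Chevalley relations in ref.~\cite{AOS}; we prove it as well.
We will use the elementary identities
\begin{gather}
 [u]q^v-[v]q^u=[u-v]=[u][1+v]-[v][1+u],\label{q1}\\
 Z(u):=[u+1]-[2][u]+[u-1]=0.\label{q2}
\end{gather}

\section{$q$-Difference realization of $U_q(sl(M|N))$}

Let $x_{l,m}$ be supercommuting variables, even if $\nu_l=\nu_m$ and odd
otherwise. We call $l$ the row and $m$ the column of $x_{l,m}$.
Put $\vt_{l,m}=x_{l,m}\partial/\partial x_{l,m}$. Let
$D_{l,m}=x_{l,m}^{-1}[\vt_{l,m}]$ for an even variable and
$D_{l,m}=\partial/\partial x_{l,m}$ for an odd one.
Any two of the $x$'s and $D$'s supercommute, except $x=x_{l,m}$ and
$D=D_{l,m}$ with the same indices. For these, with $\vt=\vt_{l,m}$,
\begin{equation}\label{osc}
 xD=[\vt],\qquad Dx=[1+\nu_l\nu_m\vt],\qquad
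 Dx-\nu_l\nu_mq^{\nu_l}xD=q^{-\nu_m\vt}.
\end{equation}
The third formula follows from the first two, so it also holds with $\nu_l$
and $\nu_m$ exchanged. We abbreviate
\[
 r^i_l=\nu_i\vt_{l,i}-\nu_{i+1}\vt_{l,i+1},\qquad
 s^i_m=\nu_i\vt_{i,m}-\nu_{i+1}\vt_{i+1,m}.
\]

Let $P$ be the space of polynomials in the flag coordinates $x_{l,m}$
($1\leq l<m\leq n$). For $\lambda_1,\dots,\lambda_{n-1}\in\mathbb C$, the
operators of ref.~\cite{AOS} on $P$ are
\begin{align*}
 h_i&=\lambda_i+\sum_{l<i}r^i_l-(\nu_i+\nu_{i+1})\vt_{i,i+1}
       -\sum_{m>i+1}s^i_m,\\
 e_{i,i}&=D_{i,i+1}\,q^{\sum_{k<i}r^i_k},\\
 e_{i,l}&=x_{l,i}D_{l,i+1}\,q^{\sum_{k<l}r^i_k} &&(l<i),\\
 f^1_{i,l}&=x_{l,i+1}D_{l,i}\,q^{-h_i+\sum_{k\leq l}r^i_k} &&(l<i),\\
 f^2_{i,i}&=x_{i,i+1}[\Lambda_i],\qquad
   \Lambda_i=\lambda_i-\nu_i\vt_{i,i+1}-\sum_{m>i+1}s^i_m,\\
 f^3_{i,m}&=x_{i,m}D_{i+1,m}\,q^{\lambda_i-\sum_{k\geq m}s^i_k} &&(m>i+1).
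\end{align*}

\begin{prop}[\cite{AOS,K}]\label{main}
Together with $h_i$, each of the following two families satisfies
\eqref{he}--\eqref{S4}:
\begin{align*}
 {\rm (i)}\quad e_i&=e_{i,i}+\nu_i\sum_{l<i}e_{i,l},&
   f_i&=\sum_{l<i}f^1_{i,l}+f^2_{i,i}-\sum_{m>i+1}f^3_{i,m},\\
 {\rm (ii)}\quad e_i&=e_{i,i}+\sum_{l<i}e_{i,l},&
   f_i&=\nu_i\sum_{l<i}f^1_{i,l}+f^2_{i,i}-\nu_{i+1}\sum_{m>i+1}f^3_{i,m}.
\end{align*}
\end{prop}

As observed in ref.~\cite{AOS}, rescaling $x_{l,m}$ by $\nu_m$ and $e_i^\pm$
by $\nu_{i+1}$ turns (ii) into (i), so we treat (ii).
Relation \eqref{he} is a count of degrees. Indeed
$h_i=\lambda_i+\nu_i\omega_i-\nu_{i+1}\omega_{i+1}$ with
$\omega_k=\sum_{l<k}\vt_{l,k}-\sum_{m>k}\vt_{k,m}$, and each summand of
$e_j^\pm$ shifts $(\omega_j,\omega_{j+1})$ by $\pm(1,-1)$ and preserves the
other $\omega_k$.

To prove \eqref{ef} we use all the variables $x_{l,m}$ ($1\leq l,m\leq n$).
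Let $W$ be the span of their monomials, where the diagonal variables, which
are even, may have arbitrary complex exponents.
For $1\leq l\leq n$ define operators on $W$ by
\begin{align*}
 E_{i,l}&=x_{l,i}D_{l,i+1}\,q^{\sum_{k<l}r^i_k},&
 E_i&=\sum_lE_{i,l},\\
 F_{i,l}&=x_{l,i+1}D_{l,i}\,q^{-\sum_{k>l}r^i_k},&
 F_i&=\nu_i\sum_lF_{i,l},\\
 L_{i,l}&=x_{i,l}D_{i+1,l}\,q^{\sum_{k<l}s^i_k},&
 L_i&=\nu_i\sum_{l\leq i}L_{i,l}+\nu_{i+1}\sum_{l>i}L_{i,l},
\end{align*}
and put $H_i=\sum_lr^i_l$.

\begin{prop}\label{matrix}
$[E_i,F_j]=\delta_{i,j}[H_i]$ and $[E_i,L_j]=0$.
\end{prop}

\pf
Consider $[E_{i,l},F_{j,m}]$ and move the powers of $q$ to the right.
Both products acquire the same factor, namely $q^{-a_{ij}}$ if $l>m$ and $1$
otherwise. The factors $x_{l,i}D_{l,i+1}$ and $x_{m,j+1}D_{m,j}$
supercommute unless $(i,l)=(j,m)$. In that case \eqref{osc} and \eqref{q1},
with $u=\nu_l\nu_i\vt_{l,i}$ and $v=\nu_l\nu_{i+1}\vt_{l,i+1}$, show that
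their bracket is $\nu_l\nu_i([u][1+v]-[v][1+u])=\nu_i[r^i_l]$. Hence
\[
 [E_i,F_j]=\delta_{i,j}\sum_l[r^i_l]\,q^{\sum_{k<l}r^i_k-\sum_{k>l}r^i_k},
\]
and the sum telescopes to $[H_i]$.

The operator $L_{j,m}$ involves only rows $j,j+1$ and preserves the degree
in each column. If $l\neq j,j+1$, then $E_{i,l}$ depends on these two rows
at most through $r^i_j+r^i_{j+1}$, so $[E_{i,l},L_{j,m}]=0$.
Exchanging rows and columns gives the same conclusion if $m\neq i,i+1$.
Thus only the block
\[
 \begin{pmatrix}a&b\\c&d\end{pmatrix}
 =\begin{pmatrix}x_{j,i}&x_{j,i+1}\\x_{j+1,i}&x_{j+1,i+1}\end{pmatrix}
\]
contributes. Up to a sign and a power of $q$ involving only other variables,
$[E_i,L_j]$ equals $[A+A',B+\epsilon B']$, where
\[
 A=aD_b,\quad A'=cD_d\,q^{\nu_i\vt_a-\nu_{i+1}\vt_b},\qquad
 B=aD_c,\quad B'=bD_d\,q^{\nu_j\vt_a-\nu_{j+1}\vt_c}.
\]
The sign $\epsilon$ is $-1$ exactly when $i=j=M$, that is,
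$\epsilon=(-1)^{|A||B|}$.

Clearly $[A,B]=0$. The bracket $[A',B']$ contains the factor
$(q^{-\nu_{i+1}}-q^{-\nu_{j+1}})D_d^2$, which is zero because either
$\nu_{i+1}=\nu_{j+1}$ or $d$ is odd.
What remains is $\epsilon([A,B']-[B,A'])$. The third formula of
\eqref{osc}, applied to $b$ and to $c$, gives
\[
 [A,B']=aD_d\,q^{\nu_j\vt_a-\nu_{i+1}\vt_b-\nu_{j+1}\vt_c},\qquad
 [B,A']=aD_d\,q^{\nu_i\vt_a-\nu_{i+1}\vt_b-\nu_{j+1}\vt_c}.
\]
These agree, because either $\nu_i=\nu_j$, or $a$ is odd and $a\vt_a=0$.
\qed

Let $\pi:W\to P$ be the restriction to unitriangular matrices, which sets
$x_{l,l}=1$ and $x_{l,m}=0$ for $l>m$.
Let $W_\lambda$ be the span of the monomials on which
$\sum_ms^i_m=\lambda_i$ for all $i$. This is a condition on the degrees of
the rows, so $E_i$ preserves $W_\lambda$. It can always be met by choosing
the diagonal exponents, so $\pi W_\lambda=P$.

\begin{prop}\label{restrict}
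We have $\pi E_i=e_i\pi$ on $W$. On $W_\lambda$ we have
$\pi H_i=h_i\pi$ and $\pi(F_i-L_i)=f_i\pi$.
\end{prop}

\pf
The map $\pi$ commutes with $x_{l,m},D_{l,m},\vt_{l,m}$ for $l<m$. Moreover
$\pi x_{l,l}=\pi$, and $\pi x_{l,m}=\pi\vt_{l,m}=0$ for $l>m$.
So $\pi E_{i,l}$ is $e_{i,l}\pi$ for $l\leq i$ and zero for $l>i$.

Now work on $W_\lambda$, and put $u=\nu_i\vt_{i,i}$,
$v=\nu_{i+1}\vt_{i+1,i+1}$. Applying $\pi$ to $\sum_ms^i_m=\lambda_i$ gives
$\pi(u-v)=\Lambda_i\pi$. Therefore
$\pi H_i=\pi(\sum_{l<i}r^i_l+u-\nu_{i+1}\vt_{i,i+1}-v)=h_i\pi$.
The same rules give
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 & l<i & l=i & l=i+1 & l>i+1\\ \hline
 \pi F_{i,l} & f^1_{i,l}\,\pi & \nu_i\,x_{i,i+1}\,\pi\,[u]q^v
   & \pi D_{i+1,i} & 0\\
 \pi L_{i,l} & 0 & \pi D_{i+1,i}
   & \nu_{i+1}\,x_{i,i+1}\,\pi\,[v]q^u & f^3_{i,l}\,\pi
\end{array}
\]
In $\pi(F_i-L_i)$ the two terms $\pi D_{i+1,i}$ cancel. By \eqref{q1}, the
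other two middle terms contribute $x_{i,i+1}\pi[u-v]=f^2_{i,i}\pi$.
\qed

Propositions \ref{matrix} and \ref{restrict} give, on $W_\lambda$,
\[
 [e_i,f_j]\,\pi=\pi\,[E_i,F_j-L_j]=\delta_{i,j}\,\pi\,[H_i]
 =\delta_{i,j}[h_i]\,\pi .
\]
(Although $L_j$ does not preserve $W_\lambda$, the identity
$e_i\pi=\pi E_i$ holds on all of $W$.)
Since $\pi W_\lambda=P$, this proves \eqref{ef}.

\medskip\noindent
{\bf Remark 1~}
Proposition \ref{matrix} is known in substance. Each row carries the
oscillator representation of refs.~\cite{H,FSV}, and $E_i,F_i$ act on the
tensor product of the rows. That the actions on the two indices commute is
the elementary part of quantum Howe duality; see ref.~\cite{Z} for the super
case and refs.~\cite{DZ,LYZ} for the construction by difference operators.

\medskip\noindent
{\bf Remark 2~}
The idea of starting from matrices is that of the Borel--Weil construction,
which was used for $N=0$ in ref.~\cite{ANO}. There the module is built from
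quantum minors, with the help of a Gauss decomposition and Pl\"ucker
relations. The formula $\pi(F_i-L_i)=f_i\pi$ holds on the whole of
$W_\lambda$, so here no invariants of the row action have to be constructed.

\section{Serre relations of $U_q(sl(M|N))$}

Write $S(e)$ or $S(f)$ for the left hand side of any one of
\eqref{S2}--\eqref{S4}.

\begin{prop}\label{serre}
Suppose that $e_i,f_i,h_i$ satisfy \eqref{he} and \eqref{ef}. If $S$ is
quadratic, then $[e_k,S(f)]=[f_k,S(e)]=0$ for all $k$. If \eqref{S2} also
holds, the same is true for cubic and quartic $S$.
\end{prop}

\pf
The triple $(\nu_i\nu_{i+1}f_i,\,e_i,\,-h_i)$ satisfies the same hypotheses,
so it suffices to treat $[e_k,S(f)]$. We use the Leibniz rule and
$[h_k]f_j=f_j[h_k-a_{kj}]$. The bracket is zero if $f_k$ does not occur in
$S(f)$. It is zero in the quadratic case because $h_i$ commutes with $f_j$
when $a_{ij}=0$.

In the cubic case $S(f)=f_i^2f_j-[2]f_if_jf_i+f_jf_i^2$, with
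$a_{ii}=2\nu_i$ and $a_{ij}=-\nu_i$. Hence
\[
 [e_j,S(f)]=f_i^2\,Z(h_j+\nu_i),\qquad
 [e_i,S(f)]=f_if_j\,Z(h_i)+f_jf_i\,Z(h_i-\nu_i).
\]
In the quartic case put $(a,b,c)=(f_{M-1},f_M,f_{M+1})$.
Using $b^2=0$ and $ac=ca$, we get
\begin{gather*}
 S(f)=(abcb+babc)-[2]\,bacb+(cbab+bcba),\\
 [e_M,S(f)]=(acb-bac)\,Z(h_M),\\
 [e_{M-1},S(f)]=bcb\,Z(h_{M-1}+1),\qquad
 [e_{M+1},S(f)]=bab\,Z(h_{M+1}-1).
\end{gather*}
All these brackets vanish by \eqref{q2}.
\qed

Grade $P$ by $\deg x_{l,m}=m-l$. The graded pieces are finite dimensional,
and $e_i$, $f_i$ have degrees $-1$, $+1$.
Call a family $T_1,\dots,T_{n-1}$ of operators on $P$ {\it triangular} if
\[
 T_i=D_{i,i+1}K_{i,i}+\sum_{l<i}x_{l,i}D_{l,i+1}K_{i,l},
\]
where the $K_{i,l}$ are invertible and diagonal in the basis of monomials.
For example, the $e_i$ form a triangular family.

\begin{prop}\label{rigid}
Assume that $q$ is not a root of unity, and let $(T_i)$ be triangular.
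If an operator $S$ on $P$ is homogeneous of positive degree and
$T_iS=\pm ST_i$ for each $i$, then $S=0$.
\end{prop}

\pf
Otherwise take a homogeneous $p$ of least degree with $w=Sp\neq0$.
Then $w$ is not constant, and $T_iw=\pm ST_ip=0$ for all $i$, since $T_i$
lowers the degree.
Let $i+1$ be the first column containing a variable that occurs in $w$.
The polynomials $w_l=D_{l,i+1}K_{i,l}w$ contain no variable of column $i$, so
\[
 0=T_iw=w_i+\sum_{l<i}x_{l,i}w_l
\]
forces every $w_l$ to vanish. But $w_l\neq0$ when $x_{l,i+1}$ occurs in $w$,
because $[k]\neq0$ for all integers $k\geq1$.
\qed

\noindent{\it End of the proof of Proposition \ref{main}:}\
All matrix entries are continuous in $\hbar$, so we may assume that $q$ is
not a root of unity. We apply the following argument first to the quadratic
$S$, and then to the cubic and quartic ones.

By Proposition \ref{serre}, $S(f)$ supercommutes with the triangular family
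$(e_i)$. So $S(f)=0$ by Proposition \ref{rigid}.

Likewise $S(e)$ supercommutes with $f_i$ for every $\lambda$.
Write $f_i=q^{\lambda_i}g_i^++q^{-\lambda_i}g_i^-$ with $g_i^\pm$
independent of $\lambda$. Since $S(e)$ does not depend on $\lambda$, it
supercommutes with $g_i^-$. Only $f^1$ and $f^2$ contribute to $g_i^-$, and
\[
 g_i^-=x_{i,i+1}K_{i,i}+\sum_{l<i}x_{l,i+1}D_{l,i}K_{i,l}
\]
with invertible diagonal $K_{i,l}$.
Now take transposes in the basis of monomials. Transposition reverses
products and degrees, and it exchanges $x_{l,m}$ and $D_{l,m}$ up to
invertible diagonal factors. Hence the transposes of the $g_i^-$ form a
triangular family, and Proposition \ref{rigid} applies to the transpose of
$S(e)$. Thus $S(e)=0$.
\qed

\noindent
{\bf Remark 3~}
Proposition \ref{serre} is a standard fact, which underlies the triangular
decomposition (see ref.~\cite[Chapter 4]{J}, and ref.~\cite{Y} for
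superalgebras). Deducing Serre relations from the absence of singular
vectors is also a classical idea. The point here is that the shape of the
operators, whatever their powers of $q$, makes it work for both $e_i$ and
$f_i$, with no condition on $\lambda$.

\medskip\noindent
{\bf Remark 4~}
The relations also hold in the algebra of $q$-difference operators with the
even variables inverted. An element of this algebra is a finite sum
$\sum_\alpha x^\alpha p_\alpha(q^{\vt})$ in the even variables, where the
$p_\alpha$ are Laurent polynomials whose coefficients are operators in the
odd variables. If it annihilates $P$ and $q$ is not a root of unity, then
every $p_\alpha$ is zero. For our relations the remaining $q$ follow by
continuity.

\medskip
Ref.~\cite{AOS} also uses Proposition \ref{main} as a guide to a free boson
realization of $U_q(\widehat{sl}(2|1))$, later extended to all ranks in
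ref.~\cite{Ko}. That application rests on a separate calculation of operator
products and is not reproved here. We do not know whether Proposition
\ref{restrict} has an affine analogue.

\begin{thebibliography}{99}

\bibitem{ANO}
H.~Awata, M.~Noumi and S.~Odake,
Heisenberg realization for $U_q(sl_n)$ on the flag manifold,
hep-th/9306010.

\bibitem{NR}
Kh.~S.~Nirov and A.~V.~Razumov,
Quantum groups, Verma modules and $q$-oscillators: General linear case,
arXiv:1610.02901.

\bibitem{AOS}
H.~Awata, S.~Odake and J.~Shiraishi,
$q$-Difference realization of $U_q(sl(M|N))$ and its application to free
boson realization of $U_q(\widehat{sl}(2|1))$,
q-alg/9701032.

\bibitem{K}
K.~Kimura,
$q$-Differential operator representation of the quantum superalgebra
$U_q(sl(M+1|N+1))$,
q-alg/9612036.

\bibitem{Ko}
T.~Kojima,
A bosonization of $U_q(\widehat{sl}(M|N))$,
arXiv:1701.03645.

\bibitem{T}
Z.~Tsuboi,
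A note on $q$-oscillator realizations of $U_q(gl(M|N))$ for Baxter
$Q$-operators,
Nucl. Phys. B {\bf 947} (2019) 114747.

\bibitem{Y}
H.~Yamane,
Quantized enveloping algebras associated with simple Lie superalgebras and
their universal $R$-matrices,
Publ. RIMS {\bf 30} (1994) 15--87.

\bibitem{H}
T.~Hayashi,
$Q$-analogues of Clifford and Weyl algebras: spinor and oscillator
representations of quantum enveloping algebras,
Commun. Math. Phys. {\bf 127} (1990) 129--144.

\bibitem{FSV}
R.~Floreanini, V.~P.~Spiridonov and L.~Vinet,
$q$-Oscillator realizations of the quantum superalgebras $sl_q(m,n)$ and
$osp_q(m,2n)$,
Commun. Math. Phys. {\bf 137} (1991) 149--160.

\bibitem{Z}
Y.~Zhang,
The first and second fundamental theorems of invariant theory for the
quantum general linear supergroup,
arXiv:1703.01848.

\bibitem{DZ}
J.~Du and Z.~Zhou,
The regular representation of $U_v(\mathfrak{gl}_{m|n})$,
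arXiv:1905.01828.

\bibitem{LYZ}
L.~Luo, X.~Yu and Z.~Zhou,
Three approaches to the Howe duality between quantum general linear
supergroups,
arXiv:2506.01613.

\bibitem{J}
J.~C.~Jantzen,
{\it Lectures on Quantum Groups},
Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
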